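# Optimal many-body Bell correlations of graph states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bell correlations that a many-body state displays depend on how it is measured, and the best measurements are rarely known. For the Mermin-type Bell correlator, we solve this problem for every graph state and, more generally, for every pure or mixed stabilizer state. The maximum over all local two-outcome measurements is exactly $2^{\beta}$ times the local bound, where $\beta$ is an integer, and Pauli measurements attain it. For a graph state, $\beta$ is the largest excess of an independent set of odd-degree vertices over its neighbourhood, taken over all locally equivalent graphs. We obtain closed formulas for stars with edges, Turán graphs, $r$-ary trees and rectangular cluster states. For trees with odd $r$, the optimum is exponentially larger than the previously reported value. We also show that $\beta=0$ for almost all graphs and that computing $\beta$ is NP-hard.

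## 1. Introduction

Bell correlations certify that a many-body system is non-classical without relying on a model of the measuring devices. Graph states [1] are natural systems to test in this way, because they underlie measurement-based computation [2] and are useful in metrology [3].

Płodzień, Lewenstein and Chwedeńczuk [4] characterized graph states by a single many-body correlator. It is the squared modulus of the complex expression behind the Mermin–Ardehali–Belinskii–Klyshko (MABK) inequality [5]. They evaluated it for four families of graphs and for all graphs with up to eight vertices, with each party measuring two different Pauli operators. This leaves open what the value is for a general graph, and how much better other measurements can do.

Other work gives partial answers. Bell inequalities built from stabilizers exist for all graph states [6, 7], and have been optimized by exhaustive search for up to six qubits [8]. These constructions prescribe the measurements. The MABK settings have been optimized for small cluster states [9, 10]. There is also a general upper bound that is tight on certain classes of states [11], and an exact solution of an extended MABK family for generalized Greenberger–Horne–Zeilinger (GHZ) states [12].

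The related problem of maximizing the overlap with a product state was solved by Dartois and Zémor for Calderbank–Shor–Steane (CSS) states [13]. For general stabilizer states, its version with stabilizer product states is NP-complete [14]. To our knowledge, the optimal Bell correlator of a general graph state has not been determined.

Here we determine it. The solution (i) holds for every graph, (ii) is optimal among all local two-outcome measurements, (iii) gives the optimal settings explicitly, and (iv) covers mixed stabilizer states, such as graph states that have lost qubits. The optimal settings probe a coset of the stabilizer group, as do the operators of Refs [7, 8]. The main new step is the matching upper bound. We then apply the result to the four topologies of Ref. [4] and to generic graphs.

## 2. Preliminaries

We first fix the notation and state the one analytic inequality that we need.

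### 2.1. Graph states

Let $G$ have $L$ vertices, and let $N(k)$ be the set of neighbours of $k$. The graph state is the common $+1$ eigenstate of the operators $g_k=X_k\prod_{l\in N(k)}Z_l$.

More generally, a stabilizer state is $\varrho=2^{-L}\sum_{g\in S}g$, where $S$ is an abelian group of Hermitian Pauli strings that does not contain $-\mathbb 1$. The state is pure when $|S|=2^L$. We write $g^{(k)}\in\{\mathbb 1,X,Y,Z\}$ for the factor of $g$ on qubit $k$.

Two graph states are related by local Clifford gates exactly when their graphs are related by local complementations [15]. We then write $G'\sim G$.

### 2.2. Bell correlator

Party $k$ performs one of two measurements with outcomes $\pm1$. These are described by Hermitian $2\times2$ matrices $A_k,B_k$ of norm at most one. The correlator is

$$
\mathcal E_L=2^{-L}\Big|\mathrm{Tr}\Big[\varrho\bigotimes_{k=1}^LM_k\Big]\Big|^2,\qquad M_k=\frac{A_k+iB_k}{\sqrt2}. \tag{1}
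$$

Local realism implies $\mathcal E_L\leqslant2^{-L}$. In Ref. [4], $(A_k+iB_k)/2$ is a raising operator along $x$, $y$ or $z$, and the best value is written as $4^{-(1+\gamma)}$. We denote by $\mathcal E_L^{\rm opt}$ the maximum over all $A_k,B_k$.

The correlator is convex in each observable separately. Its maximum is therefore attained at extreme points, where each observable is $\pm\mathbb 1$ or a spin component $\vec n\cdot\vec\sigma$. Such an observable squares to $\mathbb 1$, and its two diagonal entries agree up to a sign. Hence we may assume that, in every orthonormal basis,

$$
\mathrm{Tr}[M_k^\dagger M_k]=2,\qquad |\langle0|M_k|0\rangle|=|\langle1|M_k|1\rangle|. \tag{2}
$$

### 2.3. Parametrization by Pauli frames

A *frame* $\kappa$ is a set $U$ of qubits, possibly empty, together with an axis $\kappa_k\in\{X,Y,Z\}$ for each $k\in U$. It defines the binary codes

$$
D_\kappa=\Big\{d\in\mathbb F_2^U:\ \pm\prod_{k\in U}\kappa_k^{d_k}\in S\Big\},\qquad C_\kappa=D_\kappa^\perp .
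$$

We use two standard facts about measuring these axes [16]. The outcome $y$ is uniform on a coset of $C_\kappa$, so its entropy is $H(\kappa)=\dim C_\kappa$. The other qubits are left in a stabilizer state $\varrho_y$, whose group depends on $y$ only through signs.

The *excess* of the frame is

$$
\delta(\kappa)=|U|-2H(\kappa)=2\dim D_\kappa-|U|. \tag{3}
$$

The same combination of dimension and length appears in Ref. [13]. For $W\subseteq U$, we write $H(W)$ and $\delta(W)$ for the frame restricted to $W$.

Each $g\in S$ has a flip pattern $x(g)\in\mathbb F_2^U$, with $x_k=1$ when $g^{(k)}$ anticommutes with $\kappa_k$. These patterns form a code $F_\kappa$, and $F_\kappa\subseteq C_\kappa$ because $S$ is abelian. We call the frame *flippable* if $(1,\dots,1)\in F_\kappa$.

For a pure state, every Pauli string that commutes with $S$ belongs to $\pm S$, so $F_\kappa=C_\kappa$. The frame is then flippable exactly when all words of $D_\kappa$ have even weight.

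We define

$$
\beta=\max_{\kappa\ \text{flippable}}\delta(\kappa),\qquad \bar\beta=\max_{\kappa}\delta(\kappa). \tag{4}
$$

The empty frame is flippable, so $\bar\beta\geqslant\beta\geqslant0$.

### 2.4. Relation to the Brascamp–Lieb inequality

Let $V$ be a finite vector space over $\mathbb F_2$, let $\pi_k$ be linear maps on $V$, and let $f_k$ be non-negative functions. Christ's Brascamp–Lieb inequality for finite groups [17] gives

$$
\sum_{v\in V}\prod_kf_k(\pi_kv)\leqslant\max_{V'\subseteq V}2^{\dim V'-\frac12\sum_k\dim\pi_kV'}\prod_k\|f_k\|_2 , \tag{5}
$$

where $V'$ runs over subspaces and the norms use counting measure. Appendix A contains a short proof. We need two consequences.

First, if $y$ is uniform on any coset of $C_\kappa$, then

$$
\mathbb E_y\prod_{k\in U}f_k(y_k)\leqslant\max_{W\subseteq U}2^{\delta(W)/2}\prod_{k\in U}\sqrt{\frac{f_k(0)^2+f_k(1)^2}{2}}. \tag{6}
$$

To see this, absorb the shift of the coset into the $f_k$, and apply (5) to $V=C_\kappa$ with the coordinate maps. Let $W$ be the set of coordinates on which $V'$ vanishes. Then $\dim V'\leqslant H(\kappa)-H(W)$, so the exponent in (5) is at most $H(\kappa)+\delta(W)/2-|U|/2$. Dividing by $2^{H(\kappa)}$ gives (6).

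Second, for any stabilizer state and any matrices with $\mathrm{Tr}[M_k^\dagger M_k]=2$,

$$
\Big|\mathrm{Tr}\Big[\varrho\bigotimes_kM_k\Big]\Big|\leqslant2^{\bar\beta/2}. \tag{7}
$$

To prove this, expand $M_k=\sum_\sigma c_k(\sigma)\sigma$ in the four Pauli matrices, so that $\|c_k\|_2=1$. The left-hand side is at most $\sum_{g\in S}\prod_k|c_k(g^{(k)})|$. Drop the signs, regard $S$ as a subspace of $(\mathbb F_2^2)^L$, and apply (5) with $\pi_kg=g^{(k)}$.

Given $V'\subseteq S$, let $U$ and $T$ be the sets of qubits where $\dim\pi_kV'$ equals 1 and 2, respectively. On $U$, the subspace selects one axis per qubit and so defines a frame $\kappa$. Elements of $V'$ commute on every qubit outside $T$. Their restrictions to $T$ therefore commute, and span at most $|T|$ dimensions. The elements with trivial restriction to $T$ correspond to words of $D_\kappa$. Thus $\dim V'\leqslant|T|+\dim D_\kappa$, and the exponent in (5) is at most $\dim D_\kappa-|U|/2=\delta(\kappa)/2$. This proves (7).

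## 3. Results

We begin with the general solution and then turn to specific graphs.

### 3.1. Arbitrary stabilizer states

Our main result is that **every pure or mixed stabilizer state satisfies**

$$
\boxed{\ \mathcal E_L^{\rm opt}=2^{\beta-L}.\ } \tag{8}
$$

The bound (7) falls short of this because it ignores flippability. We close the gap by splitting the problem along an extremal frame, in the spirit of the factorization through critical subspaces in Ref. [18].

Call a frame on $U$ *critical* if

- (a) $\delta(W)\leqslant\delta(U)$ for all $W\subseteq U$, and
- (b) the states $\varrho_y$ of the remaining qubits have $\bar\beta=0$.

Any frame with $\delta(\kappa)=\bar\beta$ is critical. Condition (a) is immediate. For (b), let $\kappa'$ be a frame on the remaining qubits. The chain rule for entropy gives $\delta(\kappa\cup\kappa')=\delta(\kappa)+\delta_{\varrho_y}(\kappa')$, so the last term cannot be positive.

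A frame on all $L$ qubits is also critical if it has two disjoint information sets $J,J'$. An information set is a set with $H(J)=|J|=H(\kappa)$. In this case (b) is vacuous, and $\delta(W)\leqslant|W|-|W\cap J|-|W\cap J'|\leqslant L-2H(\kappa)$.

Together with (8), we prove that any one critical frame determines $\beta$:

$$
\beta=\max_{x\in F_\kappa}\ \max_{W\subseteq\operatorname{supp}x}\delta(W). \tag{9}
$$

*An identity.* Fix a frame, and rotate its axes to $Z$ by local Clifford gates. Then

$$
\mathrm{Tr}\Big[\varrho\bigotimes_kM_k\Big]=\sum_{x,y\in\mathbb F_2^U}t(x,y)\prod_{k\in U}\langle y_k+x_k|M_k|y_k\rangle, \tag{10}
$$

where

$$
t(x,y)=\mathrm{Tr}\Big[\varrho\Big(|y+x\rangle\langle y|\otimes\bigotimes_{k\notin U}M_k\Big)\Big].
$$

The operator in parentheses is a combination of Pauli strings with flip pattern $x$. Hence $t(x,y)=0$ unless $x=x(g)$ for some $g\in S$. In that case, inserting $\varrho=\varrho g$ gives

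$$
|t(x,y)|=\Pr(y)\,\Big|\mathrm{Tr}\Big[\varrho_y\bigotimes_{k\notin U}g^{(k)}M_k\Big]\Big|, \tag{11}
$$

where the right-hand side is zero if the outcome $y$ is impossible.

*Optimal settings.* Take a flippable frame, an element $g$ with $x(g)=(1,\dots,1)$, and a possible outcome $y$. For $k\in U$, choose $A_k=X$ and $B_k=\pm Y$ so that $M_k=\sqrt2\,|y_k+1\rangle\langle y_k|$. For $k\notin U$, choose $A_k=B_k=g^{(k)}$.

Only one term of (10) survives. By (11), its modulus is $2^{|U|/2}\,2^{-H(\kappa)}=2^{\delta(\kappa)/2}$. Therefore $\mathcal E_L^{\rm opt}\geqslant2^{\beta-L}$.

*Upper bound.* Now take a critical frame and arbitrary matrices obeying (2). Let $b$ denote the right-hand side of (9). Every $W$ that occurs in (9) is flippable, so $b\leqslant\beta$.

By (b) and (7), applied to the matrices $g^{(k)}M_k$, the trace in (11) has modulus at most one. Thus

$$
\Big|\mathrm{Tr}\Big[\varrho\bigotimes_kM_k\Big]\Big|\leqslant\sum_{x\in F_\kappa}\mathbb E_y\prod_{k\in U}|\langle y_k+x_k|M_k|y_k\rangle|. \tag{12}
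$$

Put

$$
m_k(0)=|\langle0|M_k|0\rangle|,\qquad m_k(1)=\sqrt{\tfrac12\big(|\langle0|M_k|1\rangle|^2+|\langle1|M_k|0\rangle|^2\big)} .
$$

Equation (2) gives $m_k(0)^2+m_k(1)^2=1$.

Fix $x\in F_\kappa$. By the second relation in (2), each factor with $x_k=0$ equals $m_k(0)$, whatever the value of $y_k$. Apply (6) to the other factors, using the frame restricted to $\operatorname{supp}x$. The term labelled $x$ in (12) is then at most $2^{b/2}\prod_{k\in U}m_k(x_k)$.

To sum over $x$, enlarge $F_\kappa$ to $C_\kappa$ and apply (6) again, this time with condition (a):

$$
\sum_{x\in C_\kappa}\prod_{k\in U}m_k(x_k)\leqslant2^{H(\kappa)}\,2^{\delta(\kappa)/2}\,2^{-|U|/2}=1 .
$$

Hence $\mathcal E_L^{\rm opt}\leqslant2^{b-L}\leqslant2^{\beta-L}$. Together with the lower bound, this proves (8) and (9). ∎

### 3.2. Arbitrary graph states

For graph states, the result can be stated in terms of the graph alone (Appendix B):

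$$
\beta(G)=\max_{G'\sim G}\ \max_I\big(|I|-|N(I)|\big). \tag{13}
$$

Here $I$ runs over the independent sets of $G'$ whose vertices all have odd degree, including the empty set.

The same argument gives the exponent of Ref. [4] for every graph. We allow each raising operator to point either way along its axis, which makes $\gamma$ invariant under local Clifford gates. Then

$$
\gamma(G)=L-1-\max_{G'\sim G}\ \max_I|I|. \tag{14}
$$

For a given $I$, the settings of Ref. [4] thus yield $2^L\mathcal E_L=2^{2|I|-L}$. Compared with (13), they lose a factor of two for every qubit outside $I\cup N(I)$.

Equation (8) also determines the MABK violation. With the local bound normalized to one, the MABK expression is

$$
\mathcal M_L=\sqrt2\,\mathrm{Re}\Big(e^{-i\pi(L-1)/4}\,\mathrm{Tr}\Big[\varrho\bigotimes_kM_k\Big]\Big).
$$

Hence $\mathcal M_L\leqslant2^{(\beta+1)/2}$. In the optimal settings, rotating the two observables of one qubit $k\in U$ about its axis multiplies $M_k$ by an arbitrary phase. Therefore

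$$
\max\mathcal M_L=2^{(\beta+1)/2} \tag{15}
$$

whenever a non-empty frame attains $\beta$. This includes every state with $\beta\geqslant1$ and every graph with a leaf.

For pure states, the optimal observables can all be chosen traceless (Appendix B). With traceless observables, white noise of visibility $v$ multiplies $\mathcal M_L$ by $v$. When (15) applies, the exact threshold for an MABK violation by spin measurements is therefore $v>2^{-(\beta+1)/2}$.

### 3.3. The star graph

The bare star is a GHZ state and has $\beta=L-2$. Now add $p$ consecutive edges between its outer vertices, with $1\leqslant p\leqslant L-3$. Taking the remaining $L-p-2$ leaves as $I$ in (13) gives a lower bound, and Appendix C shows that it is tight:

$$
\beta=L-p-3. \tag{16}
$$

For $p\geqslant2$, Ref. [4] obtains $\gamma=\lfloor(p+3)/2\rfloor$. The optimal correlator is larger by a factor of two for even $p$ and four for odd $p$.

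### 3.4. The Turán graph

Consider $K\geqslant2$ groups of sizes $n_1,\dots,n_K\geqslant2$, with all edges between different groups. For the all-$X$ frame, $D_\kappa$ is the kernel of the adjacency matrix and $C_\kappa$ is its image. The words of $C_\kappa$ are therefore constant on each group.

Their patterns across the groups form the image of the $K\times K$ matrix with zero diagonal and ones elsewhere. This image is all of $\mathbb F_2^K$ for even $K$, and the even-weight code for odd $K$. Each group has at least two qubits, so there are two disjoint information sets and the frame is critical.

For even $K$, the whole frame is flippable and $H(\kappa)=K$. For odd $K$, every word vanishes on some group, and any $K-1$ groups carry independent bits. Each group met by $W$ then contributes at most $n_j-2$ to $\delta(W)$. The best choice is the word that vanishes only on the smallest group. Equation (9) gives

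$$
\beta=\begin{cases}L-2K,&K\text{ even},\\ L-2K+2-\min_jn_j,&K\text{ odd}.\end{cases} \tag{17}
$$

Reference [4] reports $\gamma=K-1$ for all $K$, that is, $2^L\mathcal E_L=2^{L-2K}$. For even $K$, we have shown that this is optimal among all measurements.

For odd $K$ with all $n_j\geqslant3$, no measurement attains that value, so the reported formula needs correction. The product of one generator from each group is an $X$ string of odd weight $K$, which makes the all-$X$ correlator vanish.

### 3.5. The $r$-ary tree graph

For a tree with branching number $r\geqslant2$ and depth $h\geqslant1$, put

$$
\mu=r^{h-1}+r^{h-3}+\cdots,\qquad \nu=r^{h-3}+r^{h-7}+\cdots,
$$

keeping only non-negative exponents. Let $\epsilon=1$ if $h\equiv2\pmod4$, and $\epsilon=0$ otherwise. Appendix D shows that

$$
\beta=\begin{cases}(r-1)\mu,&r\text{ even},\\ (r-1)\mu-\nu+\epsilon,&r\text{ odd}.\end{cases} \tag{18}
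$$

We compare this with the values for even $h$ in the main text of Ref. [4]. For even $r$, they give $\log_2(2^L\mathcal E_L)=(r-1)\mu-1$, so the optimum is twice as large.

For odd $r$, they give $\log_2(2^L\mathcal E_L)=L-2(r+r^2+\dots+r^{h-1})$. When $h\geqslant4$, Eq. (18) exceeds this by at least $r^{h-2}$. For fixed $r$, the gain in the correlator is therefore exponential in $L$. For example, with $r=3$ and $h=4$, the ratio to the local bound rises from $2^{43}$ to $2^{57}$.

### 3.6. Cluster states

Reference [4] treats lattices with two or three rows numerically. Appendix C shows that every $m\times n$ cluster state with $L=mn\geqslant4$ has

$$
\beta=0. \tag{19}
$$

These states reach the bound $\mathcal E_L\leqslant2^{-L}$, but no measurement makes them exceed it. Their MABK value is at most $\sqrt2$. By (15), it equals $\sqrt2$ for every chain with $L\geqslant4$, which extends the four-qubit value of Ref. [9]. This limitation is specific to the present correlator, since cluster states violate other Bell inequalities exponentially [6, 7].

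### 3.7. Generic graphs and computational cost

*Almost all graphs have $\beta=0$.* Removing a qubit from a frame changes $\delta$ by $\pm1$. So if $\beta\geqslant1$, some frame has $\delta=1$. It then has $|U|=2d-1$ and $\dim D_\kappa=d$, for some $1\leqslant d\leqslant(L+1)/2$.

There are at most $(3L)^{2d}$ such frames and at most $4\cdot2^{d(d-1)}$ candidate subspaces for each. If a candidate lies in the stabilizer, it fixes the action of the adjacency matrix on a $d$-dimensional space. For a uniformly random graph, this has probability at most $2^{-dL+d(d+1)/2}$. The union bound gives

$$
\Pr(\beta\geqslant1)\leqslant4\sum_{d\geqslant1}\big(9L^2\,2^{-(L-1)/4}\big)^d=O\big(L^2\,2^{-L/4}\big). \tag{20}
$$

*Given $G$ and an integer $b$, deciding whether $\mathcal E_L^{\rm opt}\geqslant2^{b-L}$ is NP-complete, even for bipartite $G$.* By (8), a flippable frame is a certificate, and it can be checked by Gaussian elimination.

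For hardness, take a connected graph $\Gamma$ on $n$ vertices. Let $C$ consist of the indicator vectors of its cuts, with every edge coordinate written twice. Hadamard gates outside an information set turn $\sum_{y\in C}|y\rangle$ into a bipartite graph state. Before these gates, the all-$Z$ frame has code $C$. It is critical, because the two copies of a spanning tree are disjoint information sets.

In (9), the edges underlying $W$ form an arbitrary bipartite subgraph $E'$ of $\Gamma$, and it is best to keep both copies of each edge. Then $\delta(W)=2(|E'|-\operatorname{rk}E')$, where $\operatorname{rk}E'$ is the size of a spanning forest. Adding an edge between two components preserves both this number and bipartiteness. We may thus take $E'$ connected and spanning, which gives

$$
\beta=2\big(\operatorname{maxcut}(\Gamma)-n+1\big). \tag{21}
$$

The maximum-cut problem is NP-complete [19], so the claim follows. In contrast, the geometric entanglement of the same states can be computed in polynomial time [13].

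## 4. Conclusions

We have determined the largest value of the many-body Bell correlator for every stabilizer state, over all local two-outcome measurements. It is fixed by one integer $\beta$ and is attained by Pauli measurements. For graph states, $\beta$ is given by independent sets of odd-degree vertices. We have evaluated it in closed form for stars with edges, Turán graphs, trees and cluster states.

The result also fixes the maximal MABK violation, unless only the empty frame attains $\beta=0$. In that case we know only that $\mathcal M_L\leqslant\sqrt2$. The exact value there remains open, as does the optimization over other families of Bell inequalities.

## Appendix A. The Brascamp–Lieb inequality

We prove (5) by the standard entropic doubling argument; compare Ref. [20]. Logarithms are in base two, and $\mathsf H$ denotes Shannon entropy.

By the Gibbs variational principle, the logarithm of the left-hand side of (5) is the maximum of $\mathsf H(\xi)+\sum_k\mathbb E\log f_k(\pi_k\xi)$ over random elements $\xi$ of $V$. The same principle gives $\mathbb E\log f_k(\pi_k\xi)\leqslant\log\|f_k\|_2-\frac12\mathsf H(\pi_k\xi)$. It therefore suffices to show that

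$$
\Phi(\xi)=\mathsf H(\xi)-\tfrac12\sum_k\mathsf H(\pi_k\xi)
$$

is maximized by the uniform distribution on some subspace.

Let $\xi$ be a maximizer, let $\xi'$ be an independent copy, and put $\zeta=\xi+\xi'$. Then

$$
2\mathsf H(\xi)=\mathsf H(\zeta)+\mathsf H(\xi|\zeta),\qquad 2\mathsf H(\pi_k\xi)\geqslant\mathsf H(\pi_k\zeta)+\mathsf H(\pi_k\xi|\zeta).
$$

Hence $2\Phi(\xi)\leqslant\Phi(\zeta)+\mathbb E_\zeta\Phi(\xi|\zeta)\leqslant\Phi(\zeta)+\Phi(\xi)$, so $\zeta$ is also a maximizer.

Each doubling squares the Fourier coefficients of the distribution. Repeated doubling therefore converges to the uniform distribution on a subspace. By continuity, this limit is a maximizer.

## Appendix B. Frames and local complementation

*Extending a frame.* Any frame extends to all qubits without enlarging $D_\kappa$. When one qubit is added, at most one of its three axes can create a new word. Indeed, two new stabilizers with different axes on that qubit would anticommute.

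For a pure state, this extension preserves flippability. The element $g$ in the optimal settings can then be chosen to anticommute with an axis on every qubit, so it has no identity factor.

*From sets to frames.* Let $I$ be independent. Measure $X$ on $I$, and $Z$ on any set that contains $N(I)$ and is disjoint from $I$. The product $\prod_{k\in T}g_k$ has $X$ or $Y$ exactly on $T$, so $D_\kappa$ is generated by the $g_i$ with $i\in I$. The words of $C_\kappa$ therefore have arbitrary bits on the $Z$ vertices, and

$$
x_i=\sum_{j\in N(i)}x_j\qquad(i\in I). \tag{B.1}
$$

The frame is flippable exactly when all vertices of $I$ have odd degree. With $U=I\cup N(I)$, it has $\delta=|I|-|N(I)|$. With all qubits included, it has $H=L-|I|$.

*From frames to sets.* Let $\kappa$ be flippable. Gaussian elimination gives a set $I\subseteq U$ and a basis $\{d^i\}_{i\in I}$ of $D_\kappa$ such that the support of $d^i$ meets $I$ only at $i$.

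Change the axis on every qubit of $I$. A stabilizer built from the new axes must commute with the stabilizers given by the $d^i$, so it acts trivially on $I$. It then corresponds to a word of $D_\kappa$ that vanishes on $I$, and this word is zero. Thus the new frame has $D=0$.

Extend the new frame to all qubits, keeping $D=0$, and rotate its axes to $Z$. Every flip pattern now occurs in $S$. For each $k$, there is therefore a generator with $X$ or $Y$ at $k$ and only $Z$ or $\mathbb 1$ elsewhere. Local phase gates turn these into the generators of a graph $G'\sim G$.

The stabilizer given by $d^i$ becomes $g_i$. Hence $I$ is independent in $G'$, its vertices have odd degree, and $N(I)\subseteq U\setminus I$. Since $|I|=\dim D_\kappa$, we get $|I|-|N(I)|\geqslant\delta(\kappa)$. This proves (13).

For a frame on all qubits, (11) shows that the best GHZ coherence is $2^{-H(\kappa)}$ if the frame is flippable. Otherwise it is zero. So $1+\gamma$ is the smallest $H(\kappa)$ among such flippable frames, and (14) follows. The analogous relation between single amplitudes and independent sets, without the degree condition, was studied in Ref. [21].

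## Appendix C. Star graphs and cluster states

Call a vertex set $P$ *free* if every non-empty $T\subseteq P$ has a *witness*, meaning a vertex outside $P$ with exactly one neighbour in $T$. No non-trivial stabilizer is supported in a free set, so its reduced state is maximally mixed.

If $P$ and $Q$ are disjoint free sets, every frame has $H(\kappa)\geqslant|U\cap P|$ and $H(\kappa)\geqslant|U\cap Q|$. Therefore

$$
\delta(\kappa)\leqslant|U\setminus(P\cup Q)|. \tag{C.1}
$$

*Chains.* Take a chain with vertices $1,\dots,n$. If $n$ is odd, skip any one vertex. Assign the others alternately to $P_1$ and $Q_1$, starting with $P_1$.

For $T\subseteq P_1$, the right neighbour of its largest element is a witness. For $T\subseteq Q_1$, the left neighbour of its smallest element is a witness. Both sets are free.

*Stars.* The graph consists of a centre $c$, a chain of $p+1$ vertices, and $q=L-p-2\geqslant1$ leaves. Fix a leaf $\ell$. The sets $P=P_1\cup\{c\}$ and $Q=Q_1\cup\{\ell\}$ are free. The leaf is a witness when $c\in T$, the centre is a witness for $T=\{\ell\}$, and the chain witnesses handle all other cases.

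For odd $p$, Eq. (C.1) gives $\beta\leqslant q-1$ directly.

For even $p$, it gives $\bar\beta\leqslant q$. The frame with $Z$ on $c$ and on the even chain vertices, and $X$ elsewhere, has $H=1+p/2$ and $\delta=q$. It is therefore critical.

If $W$ omits a chain vertex, skipping that vertex in (C.1) gives $\delta(W)\leqslant q-1$. If $W$ contains the whole chain, then $H(W)=1+p/2$, because $x_c=x_1+x_2$. So $\delta(W)=q$ only for the full frame, which is not flippable because $g_1$ has weight three. Equation (9) gives $\beta\leqslant q-1$, proving (16).

*Clusters with even $L$.* We may assume that the number of rows is even. Let $P$ be the union of the odd rows and $Q$ the union of the even rows. For $T\subseteq P$, the vertex below a lowest element is a witness. For $T\subseteq Q$, the vertex above a highest element is a witness. Equation (C.1) gives $\beta=0$.

*Clusters with odd $L$.* Skip any vertex $v$ in the first row, and split the rest of that row into $P_1$ and $Q_1$. Add the even rows to $P_1$ to form $P$. Add rows $3,5,\dots$ to $Q_1$ to form $Q$.

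If $T\subseteq P$ meets an even row, the vertex below a lowest element is a witness; otherwise the chain witness works. If $T\subseteq Q$ meets the first row, the chain witness of that part of $T$ works; otherwise take the vertex above a highest element. Both sets are free.

Hence $\bar\beta\leqslant1$, and any frame with $\delta=1$ contains the whole first row. By symmetry, it also contains the whole first column.

The checkerboard frame with $X$ on the corners has $\delta=1$, so it is critical. If $m,n\geqslant3$, each of its subframes with $\delta=1$ supports a corner generator, which has weight three. For a chain with $n\geqslant5$, such a subframe supports $g_3$, which also has weight three. None of these subframes is flippable, and (9) proves (19).

## Appendix D. Trees

Put the root on level 0. Measure $Z$ on levels $h-1,h-3,\dots$ and $X$ on the others. The code is given by (B.1).

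A *cell* is a $Z$ vertex together with its $r$ children. The $\mu$ cells partition the tree, except that the root is left over when $h$ is even.

Each bit in the cell of a $Z$ vertex $j$ equals $x_j$ plus bits of deeper $Z$ vertices. Bits chosen from distinct cells are therefore independent. This gives two disjoint information sets, so the frame is critical. It also shows that $H(W)$ is at least the number of cells met by $W$.

Let $W\subseteq\operatorname{supp}x$ with $x\in C_\kappa$. If $W$ misses $s$ vertices of a cell, assign that cell the *loss* $\min(s,r-1)$. Set $e=1$ if $h$ is even and $W$ contains the root, and $e=0$ otherwise. The bound on $H(W)$ gives

$$
\delta(W)\leqslant(r-1)\mu+e-\text{total loss}. \tag{D.1}
$$

**• $r$ even.** If $e=1$, the root bit is 1, so by (B.1) some level-1 bit is 0. The total loss is then at least one. Thus $\delta(W)\leqslant(r-1)\mu$ in all cases.

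Setting all $Z$ bits to 1 makes every bit in every cell equal to 1. The union of the cells then attains the bound.

**• $r$ odd.** Call the vertices on levels $h-3,h-7,\dots$ *heads*. A *block* consists of the cell of a head and the $r^2$ cells directly below it. There are $\nu$ blocks, and they are disjoint.

If a head has bit 0, its block loses at least one. If a head has bit 1, then by (B.1) each of its children either has bit 0 or has a child with bit 0. With $s$ children of the first kind, the block loses at least $\min(s,r-1)+r-s\geqslant r-1\geqslant2$.

Therefore $\delta(W)\leqslant(r-1)\mu-\nu+e$. Suppose that $h\equiv0\pmod4$ and $e=1$. Then some level-1 vertex has bit 1. This vertex is a head, so its additional loss cancels $e$. In all cases, $\delta(W)\leqslant(r-1)\mu-\nu+\epsilon$.

To attain this bound, give bit 0 to the heads and bit 1 to all other $Z$ vertices. By (B.1), every $X$ vertex other than the root has bit 1. For even $h$, the root has bit $\epsilon$. The support of this word has $(r+1)\mu-\nu+\epsilon$ vertices and entropy $\mu$. Equation (9) now gives (18).
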